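\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform convergence of positive semigroups]{Uniform convergence of positive semigroups on $L^p$-spaces}
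\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47D06; 47D07; 47B65}

\begin{abstract}
Gl\"uck and Martin showed that an irreducible stochastic $C_0$-semigroup on $L^1$ converges in operator norm if and only if it is partially integral and $0$ is a pole of the resolvent. They asked what happens without stochasticity, and what happens on $L^p$.

We characterise operator norm convergence for all positive $C_0$-semigroups on $L^p$, $1\le p<\infty$, with no assumption of boundedness or irreducibility and no restriction on the rank of the limit. A quantitative form of partial integrality, together with the pole condition, is equivalent to convergence in the regular norm, which is the operator norm if $p=1$. For $1<p<\infty$ we show that the Gearhart--Pr\"uss criterion, known from Hilbert spaces, decides whether a positive semigroup converges in operator norm. In particular, the Tauberian theorem of Gl\"uck and Martin holds for all $p\in[1,\infty)$ and without stochasticity. We also remove partial integrality from their criterion involving the dual semigroup.
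\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection*{Convergence of partially integral semigroups}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, let $1\le p<\infty$, and let $\calT=(T_t)_{t\ge0}$ be a positive $C_0$-semigroup with generator $A$ on the complex space $L^p:=L^p(\Omega,\mu)$. We call $\calT$ \emph{partially integral} if $0\le J\le T_t$ for some $t$ and some non-zero integral operator $J$, and \emph{irreducible} if it has no non-trivial closed invariant ideal. It is \emph{stochastic} if $p=1$ and every $T_t$ preserves the integral.

Partial integrality is a well-established tool for proving strong convergence of $T_t$ as $t\to\infty$; see \cite{PR,GG}. Gl\"uck and Martin discovered that it also governs uniform convergence. By \cite[Theorem~1.1]{GM}, an irreducible stochastic semigroup converges in operator norm if and only if it is partially integral and $0$ is a pole of the resolvent $\Res(\cdot,A)$; the integral operator may be replaced by a compact one. They left open whether this survives on $L^p$ for $p>1$, and whether stochasticity is needed for $p=1$.

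\subsection*{Other criteria for uniform convergence}

Several criteria work on general spaces, but they require norm continuity or compactness properties of $T_t$ for large $t$; see \cite{MM,Thieme,DG}. A second group of results rests on Lyapunov functions and Doeblin--Harris minorisations. Here we mention \cite{DMT}, which relates drift conditions for the resolvent of a Markov process to exponential ergodicity, and the non-conservative theory in \cite{BCGM,FGM}. These results concern limits of rank one, and they are close in spirit to the case $p=1$ of Corollary~\ref{cor:irreducible} below.

On Hilbert spaces the Gearhart--Pr\"uss theorem \cite{Gearhart,Pruess} reduces the problem to a resolvent estimate. That theorem does not extend to general semigroups on $L^p$ \cite{Weis98}. For positive semigroups on $L^p$, Weis \cite{Weis95} proved that uniform convergence \emph{to zero} is equivalent to negativity of the spectral bound $s(A)$. This does not cover a non-zero limit $P$, because $T_t-P$ is in general not positive. Goersmeyer and Weis \cite{GW} obtained norm continuity of a positive semigroup on $L^p$ for $t>0$ if the resolvent \emph{tends to zero} along a vertical line. Below we only need it to be bounded.

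\subsection*{Contributions of this article}

Our results involve the following condition:
\begin{equation}\label{P}\tag{P}
s(A)\le0,\ \text{ and $0$ is in the resolvent set or is a first order pole of }\Res(\cdot,A).
\end{equation}
For bounded semigroups it is equivalent to uniform mean ergodicity \cite[Theorem~V.4.10]{EN}. Under \eqref{P}, the operator norm limit
\[
P:=\lim_{\lambda\downarrow0}\lambda\Res(\lambda,A)
\]
is a positive projection onto the fixed space of $\calT$, and $T_tP=PT_t=P$ for all $t$.

The \emph{regular} operators on $L^p$ are the linear combinations of positive operators. They form a Banach lattice under the \emph{regular norm} $\norm{S}_r:=\norm{\,\abs{S}\,}\ge\norm{S}$. On $L^1$ all bounded operators are regular and $\norm{S}_r=\norm{S}$ \cite[Theorem~IV.1.5]{Schaefer}. The next two theorems therefore characterise uniform convergence of positive $C_0$-semigroups in the whole range $1\le p<\infty$.

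\begin{theorem}\label{thm:regular}
Let $1\le p<\infty$ and let $\calT$ be a positive $C_0$-semigroup on $L^p$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $T_t$ converges in the regular norm as $t\to\infty$.
\item Condition \eqref{P} holds, and $P(T_{t_0}\wedge P)P\ge\delta P$ for some $t_0\ge0$ and $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:norm}
Let $1<p<\infty$ and let $\calT$ be a positive $C_0$-semigroup on $L^p$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $T_t$ converges in operator norm as $t\to\infty$.
\item Condition \eqref{P} holds, and for some $b>0$ the resolvent of $A$ exists and is bounded on $\{i\beta:\beta\in\bbR,\ \abs{\beta}\ge b\}$.
\end{enumerate}
Moreover, if \eqref{P} holds and the resolvent of $A|_{\ker P}$ exists and is bounded on $\{\re\lambda\ge-\gamma\}$ for some $\gamma>0$, then there is a constant $M$ such that
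\begin{equation}\label{eq:rate}
\norm{T_t-P}\le Me^{-\theta_p\gamma t}\quad(t\ge0),\qquad\text{where }\ \theta_p:=\min\Big\{p-1,\frac1{p-1}\Big\}.
\end{equation}
\end{theorem}

For irreducible semigroups we obtain the answer to both questions of Gl\"uck and Martin. The assumption $s(A)=0$ is a normalisation, which is automatic in the stochastic case.

\begin{corollary}\label{cor:irreducible}
Let $1\le p<\infty$ and let $\calT$ be a positive irreducible $C_0$-semigroup on $L^p$ with $s(A)=0$. Consider the following assertions:
\begin{enumerate}[\upshape(i)]
\item $T_t$ converges in the regular norm as $t\to\infty$.
\item $\Res(\cdot,A)$ has a pole at $0$, and $\calT$ is partially integral.
\item $\Res(\cdot,A)$ has a pole at $0$, and some $T_t$ dominates a non-zero positive compact operator.
\item $T_t$ converges in operator norm as $t\to\infty$.
\end{enumerate}
Then {\upshape(i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv)}. If $p=1$, all four assertions are equivalent.
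\end{corollary}

In \cite[Corollary~1.2]{GM}, uniform convergence of an irreducible and partially integral stochastic semigroup is also characterised by irreducibility of the dual semigroup. In this criterion partial integrality turns out to be superfluous.

\begin{theorem}\label{thm:dual}
A stochastic $C_0$-semigroup on $L^1$ is irreducible and convergent in operator norm if and only if its dual semigroup is irreducible on $L^\infty$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item The semigroup is not assumed to be bounded in the first three results. Boundedness is part of what is proved.
\item For $p=2$, Theorem~\ref{thm:norm} follows from the Gearhart--Pr\"uss theorem and fact (F2) below. Its content lies in the case $p\ne2$, which comes from a spectral mapping theorem for the peripheral spectrum (Theorem~\ref{thm:peripheral}).
\item The statements are sharp in the following respects. Theorem~\ref{thm:norm} is false for $p=1$. For $1<p<\infty$, neither of the two one-sided implications in Corollary~\ref{cor:irreducible} can be reversed. On reflexive Banach lattices other than $L^p$, assertions (ii) and (iii) of the corollary need not imply (iv).
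\item The rotation group on $L^1$ of the circle satisfies conditions (ii), (iii), (v) and (vi) of \cite[Corollary~1.2]{GM}, but by Theorem~\ref{thm:dual} its dual is not irreducible. Hence none of these conditions alone implies irreducibility of the dual. This addresses the question at the end of \cite[Section~4]{GM}.
\end{enumerate}
\end{remarks}

\subsection*{On the methods}

Several ideas are borrowed from earlier work. Evolution semigroups on the circle are taken from Latushkin and Montgomery-Smith \cite{LMS}. The combination of positivity with interpolation goes back to \cite{Weis95,Weis98,GW}, and pointwise $L^p$-means of orbits belong to the same circle of ideas; see also \cite{Vogt}. Lemma~\ref{lem:overlap} is a spectral variant of the zero--two law \cite{OS}. Divisibility of the time parameter is used to exclude periodicity in \cite{GG,DG}. The category argument for Theorem~\ref{thm:dual} is modelled on the construction of invariant means from dense open sets of small measure \cite{Rudin}. The proofs of the first three results do not use the theorem of Gl\"uck and Martin.

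\subsection*{Prerequisites}

We write $\sigma(S)$ for the spectrum and $r(S)$ for the spectral radius of $S$, and $\varphi\otimes g$ for the operator $f\mapsto\langle\varphi,f\rangle g$. The following facts about a positive $C_0$-semigroup $\calT$ on $L^p$ and about regular operators are used repeatedly.

\begin{enumerate}[(F1)]
\item The growth bound of $\calT$ equals $s(A)$ \cite{Weis95}. So if $s(A)\le0$, then $r(T_t)\le1$ and $\norm{T_t}=O(e^{\varepsilon t})$ for every $\varepsilon>0$. In that case $\Res(\lambda,A)=\int_0^\infty e^{-\lambda t}T_t\dx t$ is bounded on each half plane $\{\re\lambda\ge\varepsilon\}$.
\item If \eqref{P} holds, $\beta\in\bbR$ and $i\beta\in\sigma(A)$, then $i\beta\bbZ\subseteq\sigma(A)$ \cite[Theorem~C-III-2.10]{Nagel}.
\item If $\calT$ is irreducible and $s(A)=0$ is a pole, then \eqref{P} holds and $P=\varphi\otimes g$, where $\varphi$ and $g$ are strictly positive almost everywhere \cite[Proposition~C-III-3.5]{Nagel}.
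\item For real regular operators $S,S_1,S_2$ and $f\ge0$ we have
\[
\abs{S}f=\sup\sum_j\abs{Sf_j},\qquad (S_1\wedge S_2)f=\inf\sum_jS_1f_j\wedge S_2f_j,
\]
where $f=\sum_jf_j$ runs through all finite decompositions into positive functions. Both sets of sums are directed \cite[Theorem~1.21]{AB}, so they converge in norm.
\item Let $X$ be a Banach space. For $F\in L^p(\Omega;X)$ let $[F]\in L^p$ be the function $\omega\mapsto\norm{F(\omega)}_X$. If $S$ is regular and $U$ is an isometry of $X$, then $S\otimes U$ extends to $L^p(\Omega;X)$ and $[(S\otimes U)F]\le\abs{S}[F]$. (It suffices to check this for simple functions.)
\end{enumerate}

\subsection*{Organisation of the article}

Section~\ref{sec:peripheral} contains the spectral mapping theorem. Theorems~\ref{thm:regular} and~\ref{thm:norm} are proved in Section~\ref{sec:main}, and the two results on irreducible semigroups in Section~\ref{sec:irreducible}. Section~\ref{sec:examples} provides the counterexamples behind Remark~(c), and Section~\ref{sec:outlook} records what remains open.

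\section{A peripheral spectral mapping theorem}\label{sec:peripheral}

On a Hilbert space, the Gearhart--Pr\"uss theorem describes the non-zero spectrum of $T_t$ in terms of the resolvent of $A$. For positive semigroups on $L^p$ the same description is valid on the peripheral circle.

\begin{theorem}\label{thm:peripheral}
Let $1<p<\infty$ and let $\calT$ be a positive $C_0$-semigroup on $L^p$ with $s(A)\le0$. For $t>0$ and $\beta\in\bbR$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $e^{i\beta t}\notin\sigma(T_t)$.
\item The resolvent of $A$ exists and is bounded on $i\beta+\frac{2\pi i}{t}\bbZ$.
\end{enumerate}
\end{theorem}

We deduce this from a quantitative lemma, which will also give \eqref{eq:rate}.

\begin{lemma}\label{lem:interpolation}
In the setting of Theorem~\ref{thm:peripheral}, let $\Pi$ be a regular projection that commutes with $\calT$, and let $Y$ be its range. Let $\lambda$ have real part $a>0$ and let $d>0$. Suppose that the resolvent of $A|_Y$ exists and is bounded on the union of the closed discs of radius $d$ about the points $\lambda+ik$, $k\in\bbZ$. If $e^{2\pi\zeta}$ is an approximate eigenvalue of $T_{2\pi}|_Y$, then
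\[
\abs{\lambda-\zeta}\ge d^{\theta_p}a^{1-\theta_p}.
\]
\end{lemma}

\begin{proof}
Let $\bbT=\bbR/2\pi\bbZ$ carry normalised Lebesgue measure, and let $1\le q<\infty$. On $X=L^q(\bbT)$ put $U_tx=x(\cdot-t)$, and on $X=\ell^q(\bbZ)$ put $U_t(x_k)=(e^{-ikt}x_k)$. In both cases define an operator on $L^p(\Omega;X)$ by the strong integral
\[
G_X:=a\int_0^\infty e^{-\lambda t}\,(T_t\Pi)\otimes U_t\dx t .
\]
By (F5) we have $[G_X^nF]\le(a\Res(a,A))^n\abs{\Pi}[F]$. Since $r(a\Res(a,A))\le1$, it follows that $r(G_X)\le1$ for all these spaces $X$.

Apply the Riesz--Thorin theorem for mixed norms \cite{BP} to the powers of $G_X$, keeping the outer exponent $p$ fixed. In each of the two scales $X_q=\ell^q$ and $X_q=L^q(\bbT)$ this gives
\begin{equation}\label{eq:convex}
r(G_{X_q})\le r(G_{X_{q_0}})^{\alpha}\,r(G_{X_{q_1}})^{1-\alpha}\le r(G_{X_{q_0}})^{\alpha}
\end{equation}
whenever $\frac1q=\frac{\alpha}{q_0}+\frac{1-\alpha}{q_1}$ and $0<\alpha<1$. Let $p'$ be the conjugate exponent of $p$. We use \eqref{eq:convex} with $(q,q_0)=(2,p)$ in the first scale and with $(q,q_0)=(p,2)$ in the second. If $q<q_0$ we take $q_1=1$, and if $q>q_0$ we let $q_1\to\infty$. The result, which is trivial for $p=2$, is
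\[
r(G_{\ell^2})\le r(G_{\ell^p})^{\min\{p,p'\}/2},\qquad
r(G_{L^p(\bbT)})\le r(G_{L^2(\bbT)})^{2/\max\{p,p'\}} .
\]
The Fourier transform $L^2(\bbT)\to\ell^2$ is unitary and intertwines the two groups $(U_t)$. Hence $G_{L^2(\bbT)}$ and $G_{\ell^2}$ are similar. As $\min\{p,p'\}/\max\{p,p'\}=\theta_p$, we conclude that
\begin{equation}\label{eq:comparison}
r(G_{L^p(\bbT)})\le r(G_{\ell^p})^{\theta_p}.
\end{equation}

We now estimate both sides. On $L^p(\Omega;\ell^p)=\ell^p(\bbZ;L^p)$ the operator $G_{\ell^p}$ is diagonal, with entries $a\Res(\lambda+ik,A)\Pi$. Cauchy's estimates give $\norm{\Res(\lambda+ik,A|_Y)^n}\le Cd^{1-n}$ with $C$ independent of $k$ and $n$. Thus $r(G_{\ell^p})\le a/d$.

On $L^p(\Omega;L^p(\bbT))=L^p(\bbT;L^p)$ we have $((T_t\otimes U_t)F)(s)=T_tF(s-t)$. Choose unit vectors $f_n\in Y$ with $T_{2\pi}f_n-e^{2\pi\zeta}f_n\to0$, and note that $\re\zeta\le0$ by (F1). Put $F_n(s):=e^{-\zeta s}T_sf_n$ for $s\in[0,2\pi)$. The sequence $(F_n)$ is bounded. Its norms have positive lower limit, since $\norm{T_{2\pi}f_n}\le\norm{T_{2\pi-s}}\norm{T_sf_n}$. Given $t\ge0$ and $s\in[0,2\pi)$, let $m$ be the integer with $s-t+2\pi m\in[0,2\pi)$. Then $0\le m\le1+t/(2\pi)$ and
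\[
((T_t\otimes U_t)F_n)(s)=e^{\zeta t}e^{-\zeta s}T_s\big(e^{-2\pi\zeta}T_{2\pi}\big)^mf_n .
\]
Therefore $(T_t\otimes U_t)F_n-e^{\zeta t}F_n\to0$ for each $t$. By dominated convergence, $G_{L^p(\bbT)}F_n-\frac{a}{\lambda-\zeta}F_n\to0$. Now \eqref{eq:comparison} yields $a/\abs{\lambda-\zeta}\le(a/d)^{\theta_p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peripheral}]
After rescaling time we may assume that $t=2\pi$.

``(i) $\Rightarrow$ (ii)'' For $\lambda\in i\beta+i\bbZ$ the operator $\lambda-A$ has the inverse
\[
(I-e^{-2\pi i\beta}T_{2\pi})^{-1}\int_0^{2\pi}e^{-\lambda s}T_s\dx s,
\]
whose norm is bounded independently of $\lambda$.

``(ii) $\Rightarrow$ (i)'' By the Neumann series and (F1) there is $\varepsilon>0$ such that the resolvent exists and is bounded on $O+i\beta+i\bbZ$, where
\[
O:=\{z:\abs{z}<\varepsilon\}\cup\{z:\re z>\varepsilon^2/4\}.
\]
The open set $O$ contains the closed disc of radius $1$ about $1$, on which $\abs{z}^2\le2\re z$. Hence it contains a concentric closed disc of some radius $d>1$. If $e^{2\pi i\beta}$ belonged to $\sigma(T_{2\pi})$, it would be a boundary point of the spectrum and thus an approximate eigenvalue. Lemma~\ref{lem:interpolation} with $\Pi=I$, $\lambda=1+i\beta$ and $\zeta=i\beta$ would then give $1\ge d^{\theta_p}$, which is false.
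\end{proof}

\section{Proof of the main results}\label{sec:main}

Suppose that $T_t$ converges in operator norm. Its limit $P$ is a projection onto the fixed space which commutes with $\calT$, and the restriction of $\calT$ to $\ker P$ has negative growth bound. So $\Res(\lambda,A)-P/\lambda$ is holomorphic and bounded on a half plane $\{\re\lambda>-\gamma\}$ with $\gamma>0$. Thus \eqref{P} is necessary in both theorems, and (i) implies (ii) in Theorem~\ref{thm:norm}.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Assume (ii). By (F2), $\sigma(A)\cap i\bbR\subseteq\{0\}$. Hence the resolvent of $A|_{\ker P}$ exists and is bounded on $i\bbR$. By the Neumann series and (F1), the same holds on $\{\re\lambda\ge-\gamma\}$ for some $\gamma>0$. So it only remains to prove \eqref{eq:rate}.

Let $\gamma$ be as in the theorem. By the Neumann series, the hypothesis also holds for some $\gamma_1>\gamma$. If $r(T_{2\pi}|_{\ker P})>0$, choose a spectral value $e^{2\pi\zeta}$ of this operator with maximal modulus. It is an approximate eigenvalue. For $a>0$, Lemma~\ref{lem:interpolation} with $\Pi=I-P$, $\lambda=a+i\im\zeta$ and $d=a+\gamma_1$ gives
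\[
a-\re\zeta\ge a\,(1+\gamma_1/a)^{\theta_p}.
\]
Letting $a\to\infty$ we obtain $\re\zeta\le-\theta_p\gamma_1$. So the growth bound of $\calT$ on $\ker P$ is strictly less than $-\theta_p\gamma$, and \eqref{eq:rate} follows.
\end{proof}

The proof of Theorem~\ref{thm:regular} needs three lemmas. For sequences of real functions in $L^p$ we write $x_n\preceq y_n$ if $\norm{(x_n-y_n)^+}\to0$. This relation is transitive and is preserved by positive operators. If $0\le x_n\preceq y_n$ and $y_n\to0$, then $x_n\to0$.

\begin{lemma}\label{lem:superfixed}
Assume \eqref{P}. Let $(h_n)$ be a bounded sequence of positive functions such that $h_n\preceq T_th_n$ for every $t\ge0$. Then $h_n\preceq Ph_n$ and $P\abs{h_n-Ph_n}\to0$.
\end{lemma}

\begin{proof}
For $\lambda>0$, dominated convergence gives
\[
\norm{(h_n-\lambda\Res(\lambda,A)h_n)^+}\le\int_0^\infty\lambda e^{-\lambda t}\norm{(h_n-T_th_n)^+}\dx t\to0 .
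\]
Put $d_n:=h_n-Ph_n$. Then $\limsup_n\norm{d_n^+}\le\norm{\lambda\Res(\lambda,A)-P}\sup_n\norm{h_n}$, and letting $\lambda\downarrow0$ shows that $d_n^+\to0$. Since $\abs{d_n}=2d_n^+-d_n$ and $Pd_n=0$, we also get $P\abs{d_n}=2Pd_n^+\to0$.
\end{proof}

The second lemma says that a unimodular spectral value forces certain members of the semigroup to be asymptotically disjoint.

\begin{lemma}\label{lem:overlap}
Assume \eqref{P}. Let $\tau>0$ and let $z\in\sigma(T_\tau)$ have modulus $1$. Then there is a bounded sequence $(h_n)$ of positive functions with $Ph_n\not\to0$ and the following property: if $t\ge0$, $j\in\bbN$, $z^j\ne1$ and $0\le L\le T_t\wedge T_{t+j\tau}$, then $PLPh_n\to0$.
\end{lemma}

\begin{proof}
As $r(T_\tau)\le1$, there are unit vectors $f_n$ with $T_\tau f_n-zf_n\to0$. Define
\[
u_n\in L^p(0,\tau;L^p)=L^p(\Omega;L^p(0,\tau))\quad\text{by}\quad u_n(s):=T_sf_n .
\]
For a regular operator $S$ we write $Su_n$ for the function $s\mapsto Su_n(s)$. In the notation of (F5), put
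\[
h_n:=[u_n]=\Big(\int_0^\tau\abs{T_sf_n}^p\dx s\Big)^{1/p}.
\]
The norms $\norm{h_n}=\norm{u_n}$ are bounded. They have positive lower limit, because $\norm{T_\tau f_n}\le\norm{T_{\tau-s}}\norm{T_sf_n}$.

Write $t=k\tau+t'$ with $k\in\bbN_0$ and $0\le t'<\tau$. Up to a null sequence, $T_tu_n$ is the function
\[
s\mapsto\begin{cases}z^ku_n(s+t')&\text{if }s<\tau-t',\\ z^{k+1}u_n(s+t'-\tau)&\text{if }s\ge\tau-t'.\end{cases}
\]
Applying $[\,\cdot\,]$ to this function gives exactly $h_n$. Therefore
\begin{equation}\label{eq:bracket}
[T_tu_n]-h_n\to0\qquad\text{for every }t\ge0 .
\end{equation}
By (F5) it follows that $h_n\preceq T_th_n$, so Lemma~\ref{lem:superfixed} applies. In particular $h_n\preceq Ph_n$, whence $Ph_n\not\to0$.

Let $t$, $j$ and $L$ be as in the statement and put $w:=\bar z^{\,j}$. Then $wT_{t+j\tau}u_n-T_tu_n\to0$. On the other hand,
\[
T_t+wT_{t+j\tau}=(1+w)L+(T_t-L)+w(T_{t+j\tau}-L),
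\]
where $L$, $T_t-L$ and $T_{t+j\tau}-L$ are positive. So \eqref{eq:bracket} and (F5) give
\[
2h_n\preceq[(T_t+wT_{t+j\tau})u_n]\le T_th_n+T_{t+j\tau}h_n-(2-\abs{1+w})Lh_n .
\]
Applying $P$ we get $(2-\abs{1+w})PLh_n\preceq0$. As $w\ne1$, this means that $PLh_n\to0$. Finally $0\le PL\le PT_t=P$, and hence $\abs{PLPh_n-PLh_n}\le P\abs{h_n-Ph_n}\to0$.
\end{proof}

The third lemma will take us from the operator norm to the regular norm.

\begin{lemma}\label{lem:regular}
Let $P$ be a positive projection on $L^p$, let $T\ge0$ satisfy $TP=PT=P$, and put $S:=T-P$. If $0\le W\le P$, then $\norm{P\abs{SW}P}\le\norm{P}^2\norm{S}$.
\end{lemma}

\begin{proof}
The norm of a positive operator can be computed on positive vectors and functionals. So it suffices to show that
\begin{equation}\label{eq:goal}
\langle\varphi,\abs{SW}g\rangle\le\norm{S}\norm{\varphi}\norm{g}
\end{equation}
whenever $0\le g=Pg$ and $0\le\varphi=P'\varphi$. Consider the finite measure $m:=\varphi g\,\mu$. For $B\in\{T,P,W\}$ we have $Bg\le g$ and $B'\varphi\le\varphi$. Hence, for bounded measurable $u$,
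\[
\abs{B(gu)}\le\norm{u}_\infty\, g\qquad\text{and}\qquad\langle\varphi,\abs{B(gu)}\rangle\le\int\abs{u}\dx m .
\]
Thus $\tilde Bu:=B(gu)/g$ defines a positive operator on $L^\infty(m)$ which is contractive for the norm of $L^1(m)$. We have $\tilde P\one=\one$ and $\tilde P^2=\tilde T\tilde P=\tilde P$. A contractive projection on $L^1(m)$ that fixes $\one$ is a conditional expectation \cite{Douglas}; let $\calF$ be the $\sigma$-algebra belonging to $\tilde P$. For $F\in\calF$ the positive operator $\tilde T$ fixes $\one_F$ and $\one_{\Omega\setminus F}$, so it commutes with multiplication by $\one_F$. Consequently $\tilde S:=\tilde T-\tilde P$ commutes with multiplication by every bounded $\calF$-measurable function.

Let $u_1,\dots,u_n\ge0$ have sum $\one$. The functions $a_j:=\tilde Pu_j\ge0$ are $\calF$-measurable and have sum $\one$. Since $0\le\tilde W\le\tilde P$, we can write $\tilde Wu_j=a_jv_j$ with $0\le v_j\le\one$. Choose a partition $F_1,\dots,F_n\in\calF$ of $\Omega$ such that $\tilde P\abs{\tilde Sv_j}=\max_k\tilde P\abs{\tilde Sv_k}$ on $F_j$, and put $v:=\sum_j\one_{F_j}v_j$. Then $0\le v\le\one$ and
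\begin{align*}
\sum_j\langle\varphi,\abs{SW(gu_j)}\rangle
&=\sum_j\int a_j\abs{\tilde Sv_j}\dx m=\int\sum_ja_j\,\tilde P\abs{\tilde Sv_j}\dx m\\
&\le\sum_j\int_{F_j}\tilde P\abs{\tilde Sv_j}\dx m=\sum_j\int_{F_j}\abs{\tilde Sv_j}\dx m\\
&=\int\abs{\tilde Sv}\dx m=\langle\varphi,\abs{S(gv)}\rangle\le\norm{S}\norm{\varphi}\norm{g}.
\end{align*}
By (F4) this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
``(i) $\Rightarrow$ (ii)'' We have seen that \eqref{P} holds and that the limit is $P$. The operators
\[
D_t:=P-P(T_t\wedge P)P=P(P-T_t)^+P
\]
satisfy $0\le D_t\le P$ and $\norm{D_t}\to0$. The range of $P$ is a Banach lattice for the induced order and an equivalent norm \cite[Proposition~III.11.5]{Schaefer}. On a Banach lattice, every operator $D$ with $0\le D\le I$ satisfies $D\le\norm{D}I$ \cite[Theorem~3.1.11]{MN}. Applying this to the restriction of $D_t$, we find that $D_t\le\frac12P$ for large $t$. This is (ii) with $\delta=\frac12$.

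``(ii) $\Rightarrow$ (i)'' Put $K:=T_{t_0}\wedge P$. We may assume that $\delta\le1$, and we fix an integer $N\ge2/\delta$.

\emph{Step 1: No $T_t$ has a unimodular spectral value other than $1$.}
Let $\tau>0$ and let $z\in\sigma(T_\tau)$ be unimodular. The operators $K_i:=T_{i\tau}K$, $1\le i\le N$, satisfy
\[
0\le K_i\le T_{t_0+i\tau}\wedge P\qquad\text{and}\qquad PK_iP\ge\delta P .
\]
The inequality $\sum_ix_i\le\bigvee_ix_i+\sum_{i<j}x_i\wedge x_j$ holds for positive numbers, and hence for positive elements of any vector lattice. So $\sum_iK_i\le P+\sum_{i<j}K_i\wedge K_j$. Multiplying by $P$ from both sides and using $N\delta\ge2$, we obtain
\[
P\le\sum_{i<j}P(K_i\wedge K_j)P .
\]
Apply this to the sequence $(h_n)$ from Lemma~\ref{lem:overlap}. If $z^k\ne1$ for all $1\le k<N$, then every term on the right tends to $0$, contrary to $Ph_n\not\to0$. Thus $z^{N!}=1$. Given $t>0$, we take $\tau=t/N!$ and apply the spectral mapping theorem to $T_t=T_\tau^{N!}$.

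\emph{Step 2: $T_t\to P$ in operator norm.}
Suppose not. Then $r(T_1|_{\ker P})=1$, so by Step~1 there are unit vectors $f_n\in\ker P$ with $T_1f_n-f_n\to0$. Let $\hat T_s$ be the operator induced by $T_s$ on $\ell^\infty(L^p)/c_0(L^p)$, and let $Z:=\ker(I-\hat T_1)$. This space contains the class of $(f_n)$.

Fix $s>0$. The operator $\hat T_s|_Z$ is invertible, and each of its integer powers equals $\hat T_{s'}|_Z$ for some $s'\in[0,1)$. So these powers are bounded. The spectrum of $\hat T_s|_Z$ therefore consists of unimodular approximate eigenvalues. They belong to $\sigma(T_s)$, so the spectrum is $\{1\}$ by Step~1. By Gelfand's theorem \cite[Theorem~B.17]{EN}, an operator with spectrum $\{1\}$ and bounded integer powers is the identity. Hence $T_sf_n-f_n\to0$ for every $s>0$.

Dominated convergence now gives $\lambda\Res(\lambda,A)f_n-f_n\to0$ for each $\lambda>0$. Since $Pf_n=0$, it follows that $\norm{\lambda\Res(\lambda,A)-P}\ge1$ for all $\lambda>0$, which contradicts \eqref{P}.

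\emph{Step 3: $T_t\to P$ in the regular norm.}
Let $Q:=T_{t_0}-K\ge0$. From $0\le PQP\le(1-\delta)P$ we get $r(QP)=r(PQP)<1$. By Step~2, $QT_s\to QP$ in operator norm as $s\to\infty$. The spectral radius is upper semicontinuous, so we can fix $s_0$ such that $V:=QT_{s_0}$ satisfies $r(V)<1$. With $t_1:=t_0+s_0$ we have $T_{t_1}=V+KT_{s_0}$, and therefore
\[
T_{nt_1}=V^n+W_n,\qquad\text{where}\quad W_n:=\sum_{j=0}^{n-1}V^jKT_{s_0+(n-1-j)t_1}.
\]
Since $0\le V\le T_{t_1}$ and $0\le K\le P$, we have $0\le W_n\le nP$.

Put $S_t:=T_t-P$. Then $\abs{S_{t+nt_1}}=\abs{S_tT_{nt_1}}\le(T_t+P)V^n+\abs{S_tW_n}$, and Lemma~\ref{lem:regular} yields
\[
\norm{P\abs{S_{t+nt_1}}P}\le\norm{P}^2\big(2\norm{V^n}+n\norm{S_t}\big).
\]
Choosing first $n$ and then $t$ large, we see that $\inf_t\norm{P\abs{S_t}P}=0$. Finally, for fixed $t$ we have $\abs{S_{t+2s}}\le T_s\abs{S_t}T_s$, and the right-hand side tends to $P\abs{S_t}P$ in operator norm as $s\to\infty$. Hence $\limsup_{s\to\infty}\norm{S_s}_r\le\inf_t\norm{P\abs{S_t}P}=0$.
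\end{proof}

\section{Proofs of Corollary~\ref{cor:irreducible} and Theorem~\ref{thm:dual}}\label{sec:irreducible}

An operator is \emph{AM-compact} if it maps order intervals to relatively compact sets. For $p>1$ we can prove more than the implication (iii) $\Rightarrow$ (iv) of the corollary.

\begin{proposition}\label{prop:am}
Let $1<p<\infty$ and let $\calT$ be a positive $C_0$-semigroup on $L^p$ which satisfies \eqref{P} with $P$ of finite rank. Suppose that for each non-zero fixed vector $g\ge0$ there are a time $t_0$ and an AM-compact operator $K$ with $0\le K\le T_{t_0}$ and $PKg\ne0$. Then $T_t\to P$ in operator norm.
\end{proposition}

\begin{proof}
Suppose not. Spectral values of $A$ on $i\bbR$ are approximate eigenvalues. So Theorem~\ref{thm:norm} provides real numbers $\beta_n$ with $\abs{\beta_n}\to\infty$ and unit vectors $f_n\in D(A)$ with $(A-i\beta_n)f_n\to0$. For $\psi\in D(A')$ the numbers $\beta_n\langle\psi,f_n\rangle$ are bounded, and $D(A')$ is dense by reflexivity. Thus $f_n\to0$ weakly.

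Moreover, $T_tf_n-e^{i\beta_nt}f_n\to0$ for each $t$, so $h_n:=\abs{f_n}$ satisfies $h_n\preceq T_th_n$. After passing to a subsequence, $Ph_n$ converges to a fixed vector $g\ge0$. Lemma~\ref{lem:superfixed} gives $h_n\preceq g$; in particular $g\ne0$. Choose $t_0$ and $K$ for this $g$.

Up to a null sequence, the $f_n$ have modulus at most $g$. Hence the weakly null sequence $(Kf_n)$ is relatively compact, and so $Kf_n\to0$. It follows that
\[
h_n\preceq\abs{T_{t_0}f_n}\le(T_{t_0}-K)h_n+\abs{Kf_n}\preceq(T_{t_0}-K)g=g-Kg .
\]
Applying $P$ and passing to the limit gives $g\le g-PKg$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
By positivity, $0=s(A)$ is a spectral value of $A$. So each of the four assertions implies that $0$ is a pole, and we may assume that \eqref{P} holds with $P=\varphi\otimes g$ as in (F3). For every non-zero operator $K\ge0$ we then have
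\begin{equation}\label{eq:rank-one}
PKP=\langle\varphi,Kg\rangle P\qquad\text{and}\qquad\langle\varphi,Kg\rangle>0 .
\end{equation}
We use that the regular integral operators form the band generated by the finite rank operators \cite[Proposition~IV.9.8]{Schaefer}.

``(i) $\Leftrightarrow$ (ii)'' By Theorem~\ref{thm:regular} and \eqref{eq:rank-one}, assertion (i) holds if and only if $T_t\wedge P\ne0$ for some $t$. In that case $T_t\wedge P$ is a non-zero integral operator below $T_t$. Conversely, let $0\le J\le T_t$, where $J\ne0$ has kernel $k$. Then the kernel $\min\{k(x,y),g(x)\varphi(y)\}$ defines a non-zero positive operator below both $T_t$ and $P$.

``(i) $\Rightarrow$ (iii)'' We have $0\le(T_t\wedge P)^3\le T_{3t}$ and $(T_t\wedge P)^3\to P\ne0$. The cube of a positive operator that is dominated by a compact operator is compact \cite[Theorem~5.13]{AB}.

``(iii) $\Rightarrow$ (iv)'' For $p>1$ this follows from Proposition~\ref{prop:am} and \eqref{eq:rank-one}. On $L^1$ a compact operator is a limit of finite rank operators in the operator norm, which is the regular norm. It is therefore an integral operator. So (ii) holds, and hence so do (i) and (iv).

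Finally, (i) and (iv) are the same assertion if $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We use two implications that are proved in \cite[Section~4]{GM} for irreducible stochastic semigroups, with no domination assumption. First, operator norm convergence implies irreducibility of the dual semigroup $\calT'$. Second, irreducibility of $\calT'$ implies that $0$ is a pole of $\Res(\cdot,A)$. The first of these is one half of the theorem.

Now let $\calT'$ be irreducible. Taking annihilators of invariant ideals shows that $\calT$ is irreducible. So $0$ is a pole, and $P=\one\otimes g$ with a strictly positive $g$ of norm $1$. By Theorem~\ref{thm:regular} and \eqref{eq:rank-one} it suffices to derive a contradiction from the assumption that $T_t\wedge P=0$ for all $t$.

\emph{Claim.} Let $q,\eta>0$ and let $E\subseteq\Omega$ have positive measure. Then there are a function $0\le\psi\le\one$ with $\langle\psi,g\rangle<\eta$, a set $\tilde E\subseteq E$ of positive measure, and an open neighbourhood $O\subseteq(0,\infty)$ of $q$, such that $T_s'\psi\ge1-\eta$ almost everywhere on $\tilde E$ for each $s\in O$.

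To see this, apply (F4) to $f:=g\one_E$. Since $(T_q\wedge P)f=0$, there is a decomposition $f=\sum_jf_j$ with $\sum_j\norm{T_qf_j\wedge Pf_j}<\frac\eta2\sum_j\norm{f_j}$. Normalising a suitable $f_j$, we obtain a unit vector $u\ge0$ that vanishes outside $E$ and satisfies $\norm{T_qu\wedge g}<\eta/2$. For $B:=\{T_qu>g\}$ this implies
\[
\int_Bg\dx\mu<\frac\eta2\qquad\text{and}\qquad\int_BT_qu\dx\mu>1-\frac\eta2 .
\]
Let $C_\tau:=\frac1\tau\int_0^\tau T_s\dx s$ and $\psi:=C_\tau'\one_B$. Then $0\le\psi\le\one$ and $\langle\psi,g\rangle<\eta/2$. If $\tau$ is small, then also $\langle T_q'\psi,u\rangle>1-\eta/2$, so $T_q'\psi>1-\eta/2$ on a set $\tilde E\subseteq E$ of positive measure. The map $s\mapsto C_\tau T_s$ is continuous in operator norm. Hence $s\mapsto T_s'\psi$ is continuous in $L^\infty$, and the claim follows.

Let $(q_k)_{k\ge1}$ enumerate the positive rationals and let $\eta_k:=2^{-k-1}$. Applying the claim inductively to $q_k$ and $\eta_k$, we obtain functions $\psi_k$, open sets $O_k\ni q_k$ and sets $E_1\supseteq E_2\supseteq\dots$ of positive measure. Put $\chi:=\one-\sup_k\psi_k\ge0$. Then $\langle\chi,g\rangle\ge\frac12$, so $\chi\ne0$, and
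\begin{equation}\label{eq:small}
T_s'\chi\le\eta_k\quad\text{on }E_k\qquad\text{for }s\in O_k .
\end{equation}
The ideal generated by the orbit of $\chi$ is $\calT'$-invariant and hence dense in $L^\infty$. So there are $t_1,\dots,t_n\ge0$ and $\varepsilon>0$ with $\sum_iT_{t_i}'\chi\ge\varepsilon\one$. As $T_s'\one=\one$, it follows that
\begin{equation}\label{eq:large}
\sum_{i=1}^nT_{s+t_i}'\chi\ge\varepsilon\one\qquad\text{for all }s\ge0 .
\end{equation}
Choose $m$ with $n\eta_m<\varepsilon$. The set $\bigcup_{k\ge m}O_k$ is open and dense in $(0,\infty)$. Since finitely many dense open sets have a common point, there are $s>0$ and $k_1,\dots,k_n\ge m$ with $s+t_i\in O_{k_i}$ for all $i$. By \eqref{eq:small}, the sum in \eqref{eq:large} is at most $n\eta_m<\varepsilon$ on $E_{\max_ik_i}$. This is the desired contradiction.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\begin{example}[The case $p=1$ is different]\label{ex:riesz}
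Let $\nu$ be the Riesz product $\prod_{j\ge1}(1+a_j\cos4^jx)$ on $\bbT$, with $a_j=1/\log(j+2)$. It is a probability measure with $0\le\hat\nu(k)\le\frac12$ for $k\ne0$ and $\hat\nu(k)\to0$ as $\abs{k}\to\infty$. For $n\ge1$, the convolution power $\nu^{*n}$ is the Riesz product with coefficients $2(a_j/2)^n$. These are not square summable, so $\nu^{*n}$ is singular \cite[Section~V.7]{Zygmund}. Let $T_t$ be convolution with the singular probability measure
\[
\mu_t:=\delta_t*e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,\nu^{*n}.
\]
This defines a positive contraction semigroup on $L^p(\bbT)$ for $1\le p<\infty$. It is irreducible, because $T_t$ dominates $e^{-t}$ times the rotation by $t$. It is not partially integral, because $\mu_t$ is singular.

On functions of mean zero, the resolvent is the Fourier multiplier with symbol $(\lambda+ik+1-\hat\nu(k))^{-1}$, $k\ne0$. For $\re\lambda\ge-\frac14$ the squared modulus of the symbol is at most $(\frac1{16}+(k+\im\lambda)^2)^{-1}$. So the convolution kernels are uniformly bounded in $L^2(\bbT)\subseteq L^1(\bbT)$. Hence assertion (ii) of Theorem~\ref{thm:norm} holds for every $p\in[1,\infty)$, with $P$ the mean value.

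For $p=1$, however, singularity gives $\norm{T_t-P}=2$ for all $t$. Thus Theorem~\ref{thm:norm} fails on $L^1$, even for stochastic semigroups. So does Theorem~\ref{thm:peripheral}, since it would yield the conclusion of Step~1, and hence of Step~2, in the proof of Theorem~\ref{thm:regular}.

For $t>0$, the operator $T_t$ dominates convolution with $te^{-t}\delta_t*\nu$. This operator is compact on $L^2$, and by interpolation on $L^p$ for $1<p<\infty$. For these $p$, therefore, (iii) does not imply (ii) in Corollary~\ref{cor:irreducible}. On $L^1$ the same operator is AM-compact, so Proposition~\ref{prop:am} also fails for $p=1$.
\end{example}

\begin{example}[Compact minorants are not necessary for $p>1$]
Let $\Omega=\{-1,1\}^{\bbN}$ with the uniform product measure and coordinate functions $\rho_j$. The noise semigroup multiplies a product of $n$ distinct coordinate functions by $e^{-nt}$. It is positive and contractive on every $L^p$. On $L^2$ we have $\norm{T_t-P}=e^{-t}$, where $P$ is the mean value. By interpolation, $T_t\to P$ in operator norm for $1<p<\infty$; in particular the semigroup is irreducible.

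Let $0\le K\le T_t$ be compact. For $x\in\{-1,1\}^n$ let $e_x$ be the indicator of the corresponding cylinder set. Then $0\le\langle e_x,Ke_y\rangle\le\pi(x,y):=\langle e_x,T_te_y\rangle$. Under the probability distribution $\pi$ the signs $x_jy_j$ are independent with mean $e^{-t}$. Hence
\[
\Big\lvert\frac1n\sum_{j=1}^n\langle\rho_j,K\rho_j\rangle-e^{-t}\langle\one,K\one\rangle\Big\rvert
\le\sum_{x,y}\Big\lvert\frac1n\sum_{j=1}^nx_jy_j-e^{-t}\Big\rvert\,\pi(x,y)\le\frac1{\sqrt n}.
\]
Since $\rho_j\to0$ weakly, we have $K\rho_j\to0$. Thus $\langle\one,K\one\rangle=0$, and so $K=0$. This shows that (iv) does not imply (iii) in Corollary~\ref{cor:irreducible} if $1<p<\infty$.
\end{example}

\begin{example}[Other Banach lattices]
We modify an example of Greiner, Voigt and Wolff \cite{GVW}. Let $E$ be the reflexive Banach lattice of functions on $(0,\infty)$ with norm $\norm{f}_3+\norm{e^xf}_2$, and let $S_tf:=f(\cdot+t)$. Testing with $n^{1/3}\one_{[t,t+1/n]}$ shows that $\norm{S_t}=1$. On the other hand, $\norm{e^xS_tf}_2\le e^{-t}\norm{e^xf}_2$, and for $\re\lambda\ge-\frac12$ the Cauchy--Schwarz inequality gives
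\[
\int_0^\infty\abs{e^{-\lambda t}f(y+t)}\dx t\le e^{-y}\norm{e^xf}_2\qquad(y>0).
\]
So the Laplace transform of $(S_t)$ extends holomorphically to $\{\re\lambda>-\frac12\}$.

Put $v(x):=e^{-2x}$ and $\ell_t(f):=4\int_0^\infty\min\{t,y\}f(y)\dx y$ for $0\le t\le\infty$, and define
\[
T_t:=S_t+\ell_t\otimes v,\qquad P:=\ell_\infty\otimes v .
\]
We have $T_tv=v$ and $\ell_s\circ S_t+\ell_t=\ell_{s+t}$, so $(T_t)$ is a bounded positive $C_0$-semigroup. For $t>0$ it dominates a rank one operator with strictly positive kernel, and hence it is irreducible. Since $\norm{\ell_t-\ell_\infty}=O(e^{-t})$, we have $T_t=S_t+P+O(e^{-t})$. It follows that $s(A)=0$ is a first order pole of the resolvent and that $T_t\to P$ strongly. But $\norm{T_t-P}\to1$. So on $E$, assertions (ii) and (iii) of Corollary~\ref{cor:irreducible} hold while (iv) fails.
\end{example}

\section{Outlook}\label{sec:outlook}

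The exponent $\theta_p$ in \eqref{eq:rate} equals $1$ for $p=2$, which is best possible, and Example~\ref{ex:riesz} shows that no positive exponent works for $p=1$. We do not know the best exponent for the remaining values of $p$. In view of the last example, it would also be interesting to determine the Banach lattices on which (iii) implies (iv) in Corollary~\ref{cor:irreducible}.

\end{document}
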